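\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title{The $f$-invariant of free group actions under integrable orbit equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ and $S$ be free ergodic actions of free groups of ranks $r,r'\geq2$, with finite generating partitions. By counting the reparametrizations of their finite models, we prove that a bounded or integrable stable orbit equivalence between them forces
$$\frac{f(T)}{r-1}-\log(r-1)=\frac{f(S)}{r'-1}-\log(r'-1),$$
where $f$ is Lewis Bowen's $f$-invariant. This answers a question of Austin, and extends a theorem of Bowen and Lin on bounded orbit equivalence. For Bernoulli shifts the first moment is the exact threshold: they are integrably orbit equivalent only when their base entropies agree, but all nontrivial ones are $L^p$ orbit equivalent for every $p<1$. We also show that Rokhlin entropy is not invariant under bounded orbit equivalence.
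\end{abstract}

\section{Introduction}

In this paper $G$ and $G'$ are free groups of finite ranks $r,r'\geq2$, with bases $\mathcal T$ and $\mathcal S$. We write $1$ for the identity, $|g|$ for word length and $B_R$ for the ball of radius $R$. Actions are right actions on standard probability spaces and preserve the measure. Null sets are ignored, and $H$ denotes Shannon entropy.

Let $T$ be a free ergodic action of $G$ on $(X,\mu)$ and $S$ a free ergodic action of $G'$ on $(Y,\nu)$. A \emph{stable orbit equivalence} is a measurable bijection $\Phi:V\to U$ between sets $V\subset Y$ and $U\subset X$ of positive measure which preserves the normalized measures and satisfies $\Phi(yG'\cap V)=\Phi(y)G\cap U$. Its \emph{partial cocycle} is defined by
$$\Phi(yh)=\Phi(y)\kappa(y,h)\qquad(y,yh\in V),$$
and $\Phi^{-1}$ has a partial cocycle as well. Following Austin \cite{Au}, we call $\Phi$ an ${\rm SOE}_\infty$ if both partial cocycles satisfy a bound $|\kappa(y,h)|\leq C|h|$. We call it an ${\rm SSOE}_1$ if both extend to cocycles on the whole space with $\int|\kappa(\cdot,h)|<\infty$ for each $h$. When $U=X$ and $V=Y$, these are the \emph{bounded} and the \emph{integrable orbit equivalences}. More generally, for a nondecreasing $\varphi:[0,\infty)\to[0,\infty)$, an orbit equivalence is \emph{$\varphi$-integrable} if both cocycles satisfy $\int\varphi(|\kappa(\cdot,s)|)<\infty$ for each basis element $s$. The choice $\varphi(t)=t^p$ gives $L^p$ orbit equivalence.

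An orbit equivalence is a reparametrization of orbits, and entropy survives it only if the reparametrization is controlled. Austin \cite{Au} proved that for finitely generated amenable groups, entropy obeys a scaling formula under ${\rm SOE}_\infty$ and ${\rm SSOE}_1$. Kerr and Li \cite{KL2,KL3} obtained invariance results for cocycles of finite Shannon entropy. Their method of sparse connectivity covers many nonamenable groups, but they showed that it fails for free groups.

For free groups, L.~Bowen \cite{B1} introduced the $f$-invariant, whose value on a Bernoulli shift is the base entropy. It is not preserved by general orbit equivalences, since all nontrivial Bernoulli shifts over $G$ are orbit equivalent \cite{B4}. Austin asked whether an ${\rm SOE}_\infty$ or an ${\rm SSOE}_1$ between two actions of a free group yields a relation between their $f$-invariants \cite[Question 10.2]{Au}. He asked the same about Rokhlin entropy for arbitrary groups \cite[Question 10.1]{Au}. The best earlier result that we know on the $f$-invariant is due to Bowen and Lin.

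\begin{theorem}{\rm\cite{BL}}
Boundedly orbit equivalent free actions of $G$ with finite generating partitions have the same $f$-invariant.
\end{theorem}

We answer Austin's question on the $f$-invariant, allowing different ranks and a hypothesis weaker than integrability. Call a cocycle $\kappa:Y\times G'\to G$ \emph{tame} if
$$H(\kappa(\cdot,s))<\infty\quad\text{and}\quad\int\log\big(1+|\kappa(y,s)|\big)\,d\nu(y)<\infty\qquad(s\in\mathcal S).$$
Integrable cocycles are tame by \cite[Lemma 2.1]{Au}.

\begin{theorem}\label{main}
Let $T$ and $S$ be free ergodic actions of $G$ and $G'$ with finite generating partitions. Suppose that there is a stable orbit equivalence between them whose two partial cocycles extend to tame cocycles. Then
$$\frac{f(T)}{r-1}-\log(r-1)=\frac{f(S)}{r'-1}-\log(r'-1).$$
This applies to every ${\rm SOE}_\infty$ and every ${\rm SSOE}_1$. In particular, integrable orbit equivalence preserves the $f$-invariant.
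\end{theorem}

By Seward's generator theorem \cite{Se}, a free ergodic action with a generating partition of finite entropy has a finite one. So the theorem covers all free ergodic actions for which $f$ is defined. The next result shows that no sublinear moment condition is sufficient on its own.

\begin{theorem}\label{main2}
Let $\varphi:[0,\infty)\to[0,\infty)$ be nondecreasing.
\begin{enumerate}
\item If $\liminf_{t\to\infty}\varphi(t)/t>0$, then two nontrivial Bernoulli shifts over $G$ are $\varphi$-integrably orbit equivalent if and only if their base entropies are equal.
\item If $\liminf_{t\to\infty}\varphi(t)/t=0$, then any two nontrivial Bernoulli shifts over $G$ are $\varphi$-integrably orbit equivalent.
\end{enumerate}
\end{theorem}

The Rokhlin entropy of an ergodic action is the infimum of the entropies of its generating partitions. For this invariant, not even vanishing is preserved.

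\begin{theorem}\label{main3}
The group $G$ has two boundedly orbit equivalent free ergodic actions, one of zero and one of positive Rokhlin entropy.
\end{theorem}

Our argument resembles the treatment of reparametrization balls by Wang, Chen, Wu and Lin \cite{W}, in their proof of the Brin--Katok formula for flows. They record a reparametrization only at a sparse set of times. The record controls the whole orbit segment, and the possible records are too few to affect entropy. We count sparse records in the finite models which compute the $f$-invariant \cite{B2}. There is a new difficulty. In a model with $n$ points, each entry of the record has about $n$ possible values, so the number of entries must be exactly right and not merely small. We obtain the exact number from the Euler characteristic, by means of Stallings folds \cite{Sta}. The folding lemma below is a variant of the description of free factors by vertex identifications due to Silva and Weil \cite{SW} and Puder \cite{Pu}.

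The proof of Theorem \ref{main2}(2) stores information in permutations of very large blocks, an idea familiar from Vershik's work on lacunary isomorphism \cite{Ve}. It then rewires a tree of independent pieces, in the spirit of \cite{B4}. That result shows that the entropy condition in the definition of tameness cannot be dropped. We do not know whether the logarithmic moment can be dropped.

Section \ref{two} recalls finite models and gives two facts on stable orbit equivalence. Section \ref{three} contains the counting estimates. Theorems \ref{main}, \ref{main2} and \ref{main3} are proved in Sections \ref{four}, \ref{five} and \ref{six}.

\section{Preliminaries}\label{two}

\subsection{The $f$-invariant and finite models}

An \emph{observable} is a measurable map $\alpha:X\to A$ into a countable set, identified with the partition that it defines. Put $\alpha^R(x)=(\alpha(xg))_{g\in B_R}$. If $H(\alpha)<\infty$, let
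$$F_T(\alpha)=(1-2r)H(\alpha)+\sum_{t\in\mathcal T}H\big(x\mapsto(\alpha(x),\alpha(xt))\big).$$
The sequence $F_T(\alpha^R)$ is nonincreasing. For generating $\alpha$, its limit $f(T)\in[-\infty,\infty)$ does not depend on $\alpha$ \cite{B1,B3}. In particular $f(T)\leq F_T(\alpha)\leq H(\alpha)$.

We identify an action $\Theta$ of $G$ on $[n]=\{1,\dots,n\}$ with its Schreier graph, which has an edge labelled $t$ from $v$ to $vt$ for each $v\in[n]$ and $t\in\mathcal T$. Let $A$ be finite. A \emph{$(D,\eta)$-model} of $\alpha$ is a pair $(\Theta,\psi)$, with $\psi:[n]\to A$, such that the distribution of $(\psi(vg))_{g\in B_D}$ for uniform $v\in[n]$ is within $\eta$ of the distribution of $\alpha^D$ in the $\ell^1$ norm. Let $\mathcal M_n(\alpha,D,\eta)$ be the set of these models.

\begin{theorem}{\rm\cite{B2}}\label{bowen}
If $\alpha$ is a finite generating observable, then
$$f(T)=\inf_{D,\eta}\ \limsup_{n\to\infty}\frac1n\log\frac{|\mathcal M_n(\alpha,D,\eta)|}{(n!)^r}.$$
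\end{theorem}

We also use Ornstein's theorem that Bernoulli shifts over $\mathbb Z$ with the same base entropy, finite or infinite, are isomorphic \cite{Or}. By Stepin \cite{Ste}, the same holds over $G$.

\subsection{Stable orbit equivalence}

A cocycle is a measurable map $\kappa:Y\times G'\to G$ with $\kappa(y,hh')=\kappa(y,h)\kappa(yh,h')$.

\begin{lemma}\label{proj}
Suppose that the partial cocycle of $\Phi:V\to U$ extends to a cocycle $\kappa$. Then $\Phi$ extends to a map $p:Y\to X$ which satisfies $p(yh)=p(y)\kappa(y,h)$ and induces a bijection between the sets of orbits. Moreover, for measurable $u\geq0$,
\begin{equation}\label{transport}
\int_X\sum_{y\in p^{-1}(x)}u(y)\,d\mu(x)=c\int_Yu\,d\nu,\qquad c=\frac{r-1}{r'-1}.
\end{equation}
In particular, the fibres of $p$ are finite.
\end{lemma}

\begin{proof}
Put $p(y)=\Phi(yh)\kappa(y,h)^{-1}$ for any $h$ with $yh\in V$. Such an $h$ exists by ergodicity. The cocycle identity shows that $p$ is well defined and that $p(yh)=p(y)\kappa(y,h)$. On orbits, $p$ induces the same map as $\Phi$.

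The space $Y$ splits into countably many sets on each of which $p$ is the composition of an element of $G'$, the map $\Phi$ and an element of $G$. On each of them $p$ is injective and multiplies measure by $\mu(U)/\nu(V)$. This gives (\ref{transport}) with that constant. By Gaboriau \cite{Ga}, the orbit relations restricted to $U$ and $V$ have normalized costs $1+(r-1)/\mu(U)$ and $1+(r'-1)/\nu(V)$. These are equal, so $\mu(U)/\nu(V)=c$.
\end{proof}

The next lemma is an equivariant form of the Lipschitz extension property of trees.

\begin{lemma}\label{ext}
If the partial cocycle of $\Phi$ satisfies $|\kappa(y,h)|\leq C|h|$, then it extends to a cocycle which is bounded for each $h$.
\end{lemma}

\begin{proof}
Take $C$ to be an integer, and view each orbit as a metric tree. For $y\in Y$, let $I(y)$ be the intersection of the closed balls $B(\Phi(v),Cd(y,v))$ over $v\in V\cap yG'$. These balls are finite subtrees which meet pairwise, so $I(y)\neq\emptyset$ by the Helly property of trees. In a tree, a nonempty intersection of two balls is a ball. Hence $I(y)=B(z(y),\rho(y))$, where $z(y)$ is a vertex or the midpoint of an edge.

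Let $y'$ be adjacent to $y$. A point of $I(y')$ is within $C$ of each ball defining $I(y)$. By the Helly property again, it is within $C$ of $I(y)$. The tree has no leaves, so $d(z(y),z(y'))+\rho(y')\leq\rho(y)+C$. Adding the symmetric inequality gives $d(z(y),z(y'))\leq C$.

Let $p(y)$ be $z(y)$ if this is a vertex, and the initial vertex of the edge containing $z(y)$ otherwise. Then $p=\Phi$ on $V$, and $p(yh)=p(y)\kappa(y,h)$ defines the extension.
\end{proof}

\section{Counting reparametrizations of finite models}\label{three}

A \emph{$G$-graph} is a finite directed multigraph whose edges are labelled by elements of $\mathcal T\cup\{1\}$. Paths may cross an edge backwards, reading the inverse label. The label of a path is the product of these elements in $G$. A \emph{morphism} to a Schreier graph preserves labels and collapses the edges labelled $1$ to vertices. We write $\chi$ for the number of vertices minus the number of edges.

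Call a morphism $\phi:\Delta\to\Theta$ \emph{admissible} if it extends to a $G$-graph $\Lambda\supset\Delta$ such that
\begin{enumerate}
\item[(a)] every closed path in $\Lambda$ with label $1$ is null-homotopic;
\item[(b)] any two vertices of $\Delta$ with the same image are joined in $\Lambda$ by a path with label $1$.
\end{enumerate}
The main estimate of this section is the following.

\begin{prop}\label{count}
Let $\ell\geq1$ and $0<\epsilon\leq1$. Let $\Delta$ be a $G$-graph with at most $\ell n$ vertices, and suppose that $j=\chi(\Delta)+(r-1)n\leq\epsilon n$. The number of pairs $(\Theta,\phi)$, with $\Theta$ an action on $[n]$ and $\phi:\Delta\to\Theta$ admissible, is at most
$$n!\,n^j\,(n+1)\big(er\ell^2/\epsilon\big)^{\epsilon n}.$$
There are no such pairs if $j<0$.
\end{prop}

Call an equivalence relation on the vertices of $\Delta$ \emph{stable} if the ends of each edge labelled $1$ are equivalent, and two edges with the same label $t\in\mathcal T$ have equivalent tails exactly when they have equivalent heads. For a set $P$ of pairs of vertices, take the smallest stable relation containing $P$. Let $\Delta/P$ be the quotient graph, with the edges labelled $1$ removed and parallel edges of equal label merged. The set $P$ in the next lemma is our sparse record of a reparametrization.

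\begin{lemma}\label{fold}
If $\phi:\Delta\to\Theta$ is admissible, there is a set $P$ of exactly $\chi(\Delta)-\chi(\phi\Delta)$ pairs such that $\phi$ induces an isomorphism from $\Delta/P$ onto $\phi\Delta$.
\end{lemma}

\begin{proof}
Apply the following moves to $\Lambda$ for as long as possible:
\begin{itemize}
\item contract an edge labelled $1$, with ends $u_1,u_2$;
\item identify two edges with the same label $t\in\mathcal T$ which have a common tail, or a common head, and whose other ends are $u_1,u_2$.
\end{itemize}
Each move reduces the number of edges, and the morphism to $\Theta$ factors through it. Condition (a) forces $u_1\neq u_2$. The move is therefore a homotopy equivalence which respects labels of paths, and (a) continues to hold after it.

In the final graph, every path with label $1$ is closed. By (b), the image of $\Delta$ in this graph maps to $\Theta$ injectively on vertices, and hence on edges. So this image is isomorphic to $\phi\Delta$.

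Now follow the image $\Delta'$ of $\Delta$ through one move. There are three cases.
\begin{enumerate}
\item All edges involved in the move belong to $\Delta'$. Then $\Delta'$ undergoes the same move, and $\chi(\Delta')$ is unchanged.
\item Some edge involved is not in $\Delta'$, but $u_1,u_2\in\Delta'$. Then these two vertices of $\Delta'$ are identified and its edges stay distinct, so $\chi(\Delta')$ drops by one.
\item Otherwise $\Delta'$ is mapped isomorphically.
\end{enumerate}
Thus the second case occurs exactly $\chi(\Delta)-\chi(\phi\Delta)$ times. Each time, put into $P$ a pair of preimages of $u_1,u_2$ in $\Delta$. By induction on the moves, vertices of $\Delta$ which become identified are equivalent for every stable relation containing $P$. Conversely, having the same image under $\phi$ is such a relation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
Suppose that $\phi\Delta$ misses $q$ vertices and $d$ edges of $\Theta$. Then $q\leq d\leq rn$, because the outgoing edges of a missing vertex are missing. Since $\chi(\Theta)=(1-r)n$, the set $P$ of Lemma \ref{fold} has $i=j-(d-q)$ elements. In particular $0\leq i\leq j$.

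For given $i$ there are at most $(\ell n)^{2i}/i!$ choices of $P$. The set $P$ determines $\Delta/P$, and so $q$ and $d$. There are $n!/q!$ injections of the vertices of $\Delta/P$ into $[n]$. Each gives $r$ partial permutations, which can be completed in at most $d!$ ways. As $d!/q!\leq(rn)^{j-i}$, the number of pairs $(\Theta,\phi)$ is at most
$$n!\sum_{i=0}^j\frac{(\ell n)^{2i}}{i!}(rn)^{j-i}\leq n!\,n^j(r\ell^2)^j\sum_{i=0}^j\frac{n^i}{i!}.$$
Finally, $n^i/i!\leq(e/\epsilon)^{\epsilon n}$ for $0\leq i\leq\epsilon n$.
\end{proof}

We also need the count of \cite[Section 2]{B2} for partial permutations. Let $\beta$ be a finite observable on $Y$, and put $\nu_s(u,u')=\nu\{y:\beta(y)=u,\ \beta(ys)=u'\}$. Let $\gamma$ be a finite observable which refines $\beta$. A \emph{partial model} on $[m]$ consists of a labelling of $[m]$ by values of $\gamma$ and a partial injection of $[m]$ for each $s\in\mathcal S$. We view the latter as a set of $s$-edges. Let $m_s(u,u')$ be the number of $s$-edges from a vertex with $\beta$-label $u$ to one with $\beta$-label $u'$. The \emph{defect} of the partial model is
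$$\sum_{s,u,u'}\big|m_s(u,u')/m-\nu_s(u,u')\big|.$$
Its \emph{label entropy} is the entropy of the empirical distribution of the $\gamma$-labels.

\begin{lemma}\label{partial}
Given $\beta$ and $\tau>0$, there is $\epsilon_0>0$ such that the following holds for every $\gamma$ and all sufficiently large $m$. The number of partial models on $[m]$ with $E$ edges, defect at most $\epsilon_0$ and label entropy at most $H(\beta)+3\tau$ is at most
$$m^E\exp\big(m(F_S(\beta)-r'+4\tau)\big).$$
\end{lemma}

\begin{proof}
There are at most $m^{O(1)}e^{m(H(\beta)+3\tau)}$ labellings and $m^{O(1)}$ choices of the numbers $m_s(u,u')$. Fix these. Let $m(u)$ be the number of vertices with $\beta$-label $u$. Let $d_s(u)$ and $d'_s(u)$ count those among them with no outgoing and no incoming $s$-edge, respectively. The number of choices of the $s$-edges is
\begin{equation}\label{fact}
\prod_u\frac{m(u)!^2}{d_s(u)!\,d'_s(u)!}\ \prod_{u,u'}\frac1{m_s(u,u')!}.
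\end{equation}
For $0\leq k\leq m$, Stirling's formula gives $k!=m^k\exp(m\,w(k/m)+O(\log m))$, where $w(t)=t\log t-t$ is continuous on $[0,1]$. The total power of $m$ in (\ref{fact}) is the number of $s$-edges. The bound on the defect gives $d_s(u),d'_s(u)\leq\epsilon_0m$ and $|m(u)/m-\nu(\beta=u)|\leq2\epsilon_0$. So, as $\epsilon_0\to0$, the coefficient of $m$ in the exponential tends to $H(\nu_s)-2H(\beta)-1$, at a rate independent of $\gamma$. Multiply over $s\in\mathcal S$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{four}

We prove a one-sided statement.

\begin{prop}\label{ineq}
Let $T$ and $S$ be free ergodic actions with finite generating partitions. If the partial cocycle of a stable orbit equivalence $\Phi:V\to U$ extends to a tame cocycle $\kappa:Y\times G'\to G$, then
$$f(T)\leq c\,f(S)+(r-1)\log c,\qquad c=\frac{r-1}{r'-1}.$$
\end{prop}

Dividing by $r-1$ gives one inequality in Theorem \ref{main}, and the other follows by symmetry. An ${\rm SSOE}_1$ satisfies the hypothesis of the theorem because integrable cocycles are tame. An ${\rm SOE}_\infty$ does so by Lemma \ref{ext}. So it suffices to prove the proposition.

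\begin{proof}
Let $p$ be as in Lemma \ref{proj}, and let $\alpha:X\to A$ be a finite generating observable. Fix a real number $f_0>f(S)$ and $0<\tau<1/6$. Choose $\rho$ with $\mu(UB_\rho)>1-\tau$.

Let $\beta_0$ be a finite generating observable on $Y$ which refines $\alpha^\rho\circ p$. The observable $\bar\kappa=(\kappa(\cdot,s))_{s\in\mathcal S}$ has finite entropy. So for large $R$, the observable $\beta=\beta_0^R$ satisfies
$$F_S(\beta)<f_0,\qquad H(\bar\kappa\mid\beta)<\tau.$$
For an integer $L$, let $\gamma$ consist of $\beta$ and $\bar\kappa$, with every word longer than $L$ replaced by a blank symbol. Then $\gamma$ is finite and $H(\gamma)<H(\beta)+\tau$. Put
$$\epsilon=\epsilon(L)=\frac1L+\sum_{s\in\mathcal S}\nu\{y:|\kappa(y,s)|>L\}.$$
The logarithmic moment gives $\epsilon\log L\to0$. Since $\epsilon\geq1/L$,
\begin{equation}\label{small}
\epsilon\log(L/\epsilon)\to0\qquad(L\to\infty).
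\end{equation}
Below, $C$ denotes constants which depend only on $r$ and $r'$.

A \emph{graph over} a $G$-set $\Theta$ is a directed multigraph with a map $p$ from its vertices to $\Theta$, in which each edge carries a \emph{letter} $s\in\mathcal S$ and a \emph{word} $w\in G$ with $p(\text{head})=p(\text{tail})w$. Words are multiplied along paths.

Suppose that $(\Theta,\psi)$ is a model and that the vertices of a graph over $\Theta$ have $\gamma$-labels. As $\gamma$ refines $\alpha^\rho\circ p$, the label of a vertex $y$ predicts a value of $\psi$ at $p(y)g$ for each $g\in B_\rho$. Call $v\in\Theta$ \emph{covered} if at least one prediction is made at $v$ and all the predictions made there are correct.

\medskip
\noindent{\bf Claim 1.} {\it For every sufficiently large $L$ there are $K\geq L$, $D$ and $\eta>0$ with the following property. To each $(\Theta,\psi)\in\mathcal M_n(\alpha,D,\eta)$ one can assign finite graphs $\Sigma_0\subset\Sigma_1$ over $\Theta$, with $\gamma$-labels on the vertices, such that:
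\begin{enumerate}
\item[\rm(P1)] Every closed path in $\Sigma_1$ with word $1$ is null-homotopic.
\item[\rm(P2)] If $y,y'\in\Sigma_0$, $|g|\leq2L$ and $p(y)g=p(y')$, then $\Sigma_1$ contains a path from $y$ to $y'$ with word $g$.
\item[\rm(P3)] The word of each edge of $\Sigma_0$ has length at most $L$ and is the one given by the $\gamma$-label of its tail. The fibres of $p$ have at most $K$ points, and each component of $\Sigma_0$ has more than $K$ vertices.
\item[\rm(P4)] The number $m$ of vertices of $\Sigma_0$ satisfies $|m/n-c|\leq C\epsilon$. With any numbering of its vertices, $\Sigma_0$ is a partial model of defect at most $C\epsilon$ and label entropy at most $H(\beta)+3\tau$.
\item[\rm(P5)] All but at most $3\tau n$ points of $\Theta$ are covered by $\Sigma_0$.
\end{enumerate}}

We assume Claim 1 for the moment. Take $L$ large and then $n$ large. Let $\mathcal M$ be the set of models in $\mathcal M_n(\alpha,D,\eta)$ for which $\Sigma_0$ has $m$ vertices and $E$ edges. There are $O(n^2)$ possible pairs $(m,E)$, so it is enough to bound $|\mathcal M|$.

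Replace each edge of $\Sigma_1$ by a path which spells its reduced word, using a single edge labelled $1$ if the word is trivial. This turns $\Sigma_0\subset\Sigma_1$ into $G$-graphs $\Delta\subset\Lambda$, and $p$ into a morphism $\phi:\Lambda\to\Theta$. Condition (a) is (P1). For (b), take two vertices of $\Delta$ with the same image. They are reached from vertices $y,y'\in\Sigma_0$ by paths with labels $g,g'\in B_L$, and $p(y)gg'^{-1}=p(y')$. By (P2), they are joined in $\Lambda$ by a path with label $g^{-1}(gg'^{-1})g'=1$. Hence $\phi|_\Delta$ is admissible.

The graph $\Delta$ has at most $CLn$ vertices, and $\chi(\Delta)=m-E$. By (P4) we have $E\geq(r'-C\epsilon)m$. As $(r'-1)c=r-1$, it follows that
$$j=(r-1)n+m-E\leq C\epsilon n.$$
Also $j\geq0$, by Proposition \ref{count}.

To a model in $\mathcal M$ and a numbering of the vertices of $\Sigma_0$ by $[m]$, attach the following code.
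\begin{enumerate}
\item The partial model on $[m]$. By Lemma \ref{partial}, there are at most $m^Ee^{m(f_0-r'+4\tau)}$ possibilities. By (P3), this determines $\Delta$.
\item The pair $(\Theta,\phi|_\Delta)$. By Proposition \ref{count} and (\ref{small}), there are at most $n!\,n^je^{\tau n}$ possibilities.
\item The set of uncovered points and the values of $\psi$ on it. By (P5), there are at most $e^{nh(\tau)}$ possibilities, where $h(\tau)=H(3\tau,1-3\tau)+3\tau\log|A|$.
\end{enumerate}
The code determines $(\Theta,\psi)$, and hence $\Sigma_0$. Two numberings with the same code differ by an automorphism of $\Sigma_0$ which preserves letters and $p$. Such an automorphism is determined by the image of one vertex in each component. By (P3), there are at most $K^{m/K}\leq e^{\tau n}$ of them. Therefore
$$|\mathcal M|\,m!\leq m^Ee^{m(f_0-r'+4\tau)}\,n!\,n^j\,e^{n(2\tau+h(\tau))}.$$
Now use $m!\geq m^me^{-m}$, $E-m=(r-1)n-j$ and $n^n\leq e^nn!$. We obtain
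$$\frac1n\log\frac{|\mathcal M|}{(n!)^r}\leq\Big(r-1-\frac jn\Big)\log\frac mn+(r-1)+\frac mn(f_0-r'+1+4\tau)+2\tau+h(\tau).$$
Apply Theorem \ref{bowen} and let $L\to\infty$, so that $m/n\to c$ and $j/n\to0$. This gives
$$f(T)\leq(r-1)\log c+cf_0+(4c+2)\tau+h(\tau).$$
Letting $\tau\to0$ and $f_0\to f(S)$ proves the proposition, subject to Claim 1.
\end{proof}

\begin{proof}[Proof of Claim 1]
{\bf Step 1: local rules.} Number the points of each fibre $p^{-1}(x)$ measurably as $(x,1),\dots,(x,N(x))$. Let $L\leq L_1\leq K$ be integers, to be chosen in Step 2. Let $\omega(x)$ be the finite observable which lists
\begin{itemize}
\item the indices $i\leq\min(N(x),K)$ and the labels $\gamma(x,i)$;
\item for each such $i$ and each $s\in\mathcal S$, the word $w=\kappa((x,i),s)$ and the index $i'$ with $(x,i)s=(xw,i')$, provided that $|w|\leq K$ and $i'\leq K$.
\end{itemize}
Any labelling of a $G$-set by values of $\omega$ defines a graph over that set. Its vertices are the listed pairs $(v,i)$. Its edges are the listed edges from $(v,i)$ to $(vw,i')$, an edge being omitted if its head is not a vertex.

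First consider an arbitrary labelling of $G$ itself. Write $d$ for the word metric on $G$. Define subgraphs $\Sigma_*\subset\Sigma_1\subset\Sigma_2$ of the associated graph as follows.
\begin{itemize}
\item To obtain $\Sigma_2$, delete every vertex which lies on a cycle of length at most $3K$ or has two incoming edges with the same letter.
\item A vertex $y\in\Sigma_2$ belongs to $\Sigma_1$ if each $y'\in\Sigma_2$ with $d(py,py')\leq L_1$ is joined to $y$ by a path of length at most $K$ in $\Sigma_2$. Between these vertices, keep the edges with words of length at most $L_1$.
\item A vertex $y\in\Sigma_1$ belongs to $\Sigma_*$ if each $y'\in\Sigma_1$ with $d(py,py')\leq2L$ is joined to $y$ by a path of length at most $L_1$ in $\Sigma_1$. Between these vertices, keep the edges with words of length at most $L$.
\end{itemize}

We show that $\Sigma_1$ is a forest. For $y,y'\in\Sigma_1$ with $d(py,py')\leq L_1$, let $[y,y']$ be the unique reduced path of length at most $K$ from $y$ to $y'$ in $\Sigma_2$. It suffices to show that the concatenation of the paths $[y_k,y_{k+1}]$ is null-homotopic in $\Sigma_2$, for every cyclic sequence $(y_k)$ in $\Sigma_1$ with $d(py_k,py_{k+1})\leq L_1$. This is clear for at most two terms. Otherwise choose $k$ with $|py_k|$ maximal. The four-point condition in the tree $G$ gives
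$$d(py_{k-1},py_{k+1})+|py_k|\leq\max_{\pm}\big(d(py_k,py_{k\pm1})+|py_{k\mp1}|\big)\leq L_1+|py_k|.$$
So $[y_{k-1},y_{k+1}]$ is defined. The triangle on $y_{k-1},y_k,y_{k+1}$ has length at most $3K$, and is therefore null-homotopic in $\Sigma_2$. We may remove $y_k$ and use induction.

The three rules commute with left translations and depend only on the labels within a bounded distance. Hence they also define graphs $\Sigma_*\subset\Sigma_1$ for a labelling of a finite $G$-set $\Theta$: at $v\in\Theta$, apply them to the labelling pulled back by $g\mapsto vg$. A closed path with word $1$ lifts to a closed path in a forest, which proves (P1). The third rule gives (P2) for $\Sigma_*$. The first rule ensures that the $s$-edges form a partial injection.

\smallskip
{\bf Step 2: statistics.} Consider the labelling $g\mapsto\omega(xg)$ for $x\in X$. By Lemma \ref{proj} and freeness, its graph is a subgraph of the Cayley tree of the $G'$-orbit $p^{-1}(xG)$, and exhausts this tree as $K\to\infty$. The first rule deletes nothing.

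The fibres of $p$ are finite. So, for fixed $L_1$, each point of the orbit belongs to $\Sigma_1$ for all large $K$. Likewise, each point belongs to $\Sigma_*$ if first $L_1$ and then $K$ are large enough. Let $Y_*\subset Y$ be the set of points which belong to $\Sigma_*$. Given $\delta>0$, we can thus fix $L_1$ and $K$ with $\nu(Y_*)>1-\delta$. The edges of $\Sigma_*$ are exactly the pairs $(y,s)$ with $y,ys\in Y_*$ and $|\kappa(y,s)|\leq L$. All predictions are correct here, and the uncovered points of $X$ have measure at most $\tau+c\delta|B_\rho|$.

Since $\alpha$ generates, $\omega$ agrees outside a set of arbitrarily small measure with a function of some $\alpha^{R'}$. Fix such a function and apply it at each point of a $(D,\eta)$-model of $\alpha$. This labels $\Theta$ by values of $\omega$, and so defines $\Sigma_*\subset\Sigma_1$ over $\Theta$. By the choice of this function and of $D$ and $\eta$, the joint distribution of the two labellings on any fixed ball can be made as close as we wish to that of $(\alpha,\omega)$.

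The numbers of vertices and edges of $\Sigma_*$ with prescribed labels, and the number of covered points, are sums over $v\in\Theta$ of functions of the labels on a fixed ball around $v$. For vertices and edges, the means of these functions on $X$ are given by (\ref{transport}). Recall that $\epsilon$ exceeds the total measure of the edges with long words by $1/L$. So if $\delta$ is small and the approximations are good enough, $\Sigma_*$ has the following properties:
\begin{itemize}
\item its number $m_*$ of vertices satisfies $|m_*/n-c|\leq\epsilon$;
\item its defect is at most $\epsilon$, and its label entropy is at most $H(\beta)+2\tau$;
\item it covers all but at most $2\tau n$ points.
\end{itemize}
We may also assume that at most $\epsilon n/K$ points of $\Theta$ are fixed by some $g$ with $0<|g|\leq2KL$. Indeed, $T$ is free and $\alpha$ generates, so $\mu\{x:\alpha^{k}(x)=\alpha^{k}(xg)\}\to0$ as $k\to\infty$ for each $g\neq1$.

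\smallskip
{\bf Step 3: small components.} Obtain $\Sigma_0$ from $\Sigma_*$ by deleting the components with at most $K$ vertices. Then (P1)--(P3) hold.

A component which is a tree with $k$ vertices lacks $r'k-(k-1)>k$ outgoing edges. By the bound on the defect, such components contain at most $\epsilon m_*$ vertices in total. In any other deleted component, each vertex $y$ lies on a closed path of length at most $2K$ which is not null-homotopic. By (P1), its word is a nontrivial element of length at most $2KL$ which fixes $p(y)$. There are at most $\epsilon n$ such vertices.

Thus at most $C\epsilon n$ vertices are deleted. This changes $m_*/n$ and the defect by at most $C\epsilon$, and uncovers at most $C\epsilon|B_\rho|n$ points. By concavity, it multiplies the label entropy by at most $m_*/m\leq1+C\epsilon$. As $\rho$ and $\beta$ do not depend on $L$, (P4) and (P5) follow for large $L$.
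\end{proof}

\section{Proof of Theorem \ref{main2}}\label{five}

\begin{proof}[Proof of Theorem \ref{main2}(1)]
Shifts with equal base entropies are isomorphic. Conversely, a $\varphi$-integrable orbit equivalence is integrable in this case. If both base entropies are finite, they are equal by Theorem \ref{main}.

Suppose now that $S$ has finite base entropy, and let $\beta$ be a finite generating partition for it. Identify the two spaces by the orbit equivalence, and let $\kappa'$ be the cocycle which expresses $T$ in terms of $S$. The partition $(\beta,(\kappa'(\cdot,t))_{t\in\mathcal T})$ has finite entropy. Its $T$-name at $x$ determines the bijection $\kappa'(x,\cdot)$, and hence the $\beta$-name of $x$ under $S$. So it generates for $T$. A Bernoulli shift over $G$ with infinite base entropy has no generating partition of finite entropy \cite{KL1}. Hence the base entropy of $T$ is finite too.
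\end{proof}

From now on assume that $\liminf\varphi(t)/t=0$. Fix distinct $a,b\in\mathcal T$ and $0<\theta\leq1/4$. Let $(\zeta(g))_{g\in G}$ be independent, equal to $1$ with probability $\theta$ and to $0$ otherwise. In the Cayley tree, call the edge $(g,gb)$ \emph{closed} if $\zeta(g)=0$. All other edges are open, and the components of the open edges are called \emph{clusters}.

Let $(Z,\lambda)$ be the space of subtrees containing $1$, with the law of the cluster of $1$. For $g\in C\in Z$, \emph{re-rooting} at $g$ is the map $C\mapsto g^{-1}C$. These partial maps preserve $\lambda$. Each cluster is a union of $a$-lines $g\langle a\rangle$. The measure $\lambda$ has no atoms, and re-rooting at $a$ is ergodic, being a factor of a Bernoulli shift. If $g^{-1}C=C$ with $g\neq1$, then $\zeta(ga^k)=\zeta(a^k)$ for all $k$, which has probability zero. So the vertices of $C$ correspond bijectively to the points of its re-rooting class in $Z$.

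An \emph{outlet} of $C$ is a vertex $g\in C$ with $gb\notin C$. Its \emph{child} $A(g)\in Z$ is the cluster of $gb$, rooted at $gb$. Given $C$, the children are independent, with a common law which has no atoms and does not depend on $C$. Call $(C,A)$ the \emph{star} of $C$, and let $\hat\lambda$ be its law.

Let $\mathbb K_0$ be a finite probability space of entropy $h_0>0$, and let $\mathbb K$ be $\mathbb K_0$ or $\mathbb K_0^{\mathbb N}$. Let $\xi$ be an i.i.d.\ field with values in $\mathbb K$, independent of $\zeta$. Call $(C,A,\xi|_C)$ the \emph{full star} of $C$, and let $\tilde\lambda$ be its law. Re-rooting preserves $\hat\lambda$ and $\tilde\lambda$. The next lemma stores $\xi$ in the order of the children.

\begin{lemma}\label{shuffle}
There is a measurable rule, commuting with re-rooting, which assigns to each full star a permutation $\pi$ of its outlets such that
\begin{enumerate}
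\item the map $\Psi(C,A,\xi)=(C,A\circ\pi)$ is a measure isomorphism from $\tilde\lambda$ to $\hat\lambda$;
\item $\varphi(1+|\pi(1)|)$ and $\varphi(1+|\pi^{-1}(1)|)$ are integrable on the set where $1$ is an outlet.
\end{enumerate}
\end{lemma}

\begin{proof}
The positive words in $a,b$ which belong to $C$ form a Galton--Watson tree. Each vertex has one or two offspring, with mean $1+\theta$. By the Kesten--Stigum theorem \cite{KS}, the size of generation $R$ divided by $(1+\theta)^R$ has an almost surely positive limit. So there is $c_0>0$ such that
$$\lambda\{C:|C\cap B_R|\geq8e^{c_0R}\}\geq7/8\quad\text{for all large }R.$$
Since $\varphi$ is nondecreasing, $\liminf\varphi(2R+1)/R=0$ along the integers. We can therefore choose large integers $R_k$, $k\geq1$, such that $q_k=\lfloor c_0R_k/(2kh_0)\rfloor$ and $N_k=\lfloor e^{c_0R_k}\rfloor$ satisfy
\begin{equation}\label{param}
\sum_k\frac1{q_k}\leq\frac14,\qquad\sum_k\frac{\varphi(2R_k+1)}{q_k}<\infty,\qquad\log N_k!\geq kq_kN_kh_0.
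\end{equation}

We construct pairwise disjoint sets of outlets, called \emph{$k$-blocks}, by induction on $k$. They will depend on $C$ alone, in a way which commutes with re-rooting. Each $k$-block will have $N_k$ elements and diameter at most $2R_k$, and the root will lie in a $k$-block with probability $1/q_k$.

Let $W\subset Z$ be the set where the root is an outlet not used by earlier blocks. Then $\lambda(W)\geq1/2$. By \cite[Lemma 7.3]{KM}, there is a maximal Borel family of disjoint $N_k$-element subsets of $W$, each lying in one re-rooting class and having diameter at most $2R_k$. Let $W'$ be the part of $W$ left over. By maximality, each ball of radius $R_k$ in a cluster contains fewer than $N_k$ points of $W'$. Invariance under re-rooting gives
$$\int_{W'}|C\cap B_{R_k}|\,d\lambda\leq N_k,$$
and so $\lambda(W')\leq1/8+1/8$. The family thus covers measure at least $1/4$. Choose a \emph{leader} in each of its members. Keep a subfamily whose set $J_k$ of leaders has measure exactly $1/(q_kN_k)$. These are the $k$-blocks.

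Fix a Borel linear order on $Z$. It orders each block, and also the values of $A$, which are almost surely distinct. The restriction of $A$ to a $k$-block is equivalent to its set of values together with a permutation in ${\rm Sym}(N_k)$. Let $O$ be the family of all these permutations, attached to the leaders. Given $C$, they are independent and uniform. They are also independent of the sets of values, of $A$ outside the blocks, and of $\xi$.

By (\ref{param}) and Ornstein's theorem, the Bernoulli $\mathbb Z$-shift with uniform base ${\rm Sym}(N_k)$ is isomorphic to one with base $(\mathbb K_0^k)^{q_kN_k}\times\mathbb E_k$, for some finite probability space $\mathbb E_k$. Each $a$-line of $C$ contains a two-sided infinite sequence of leaders of $k$-blocks. Apply the isomorphism along each such sequence. By ergodicity, there are $q_kN_k$ measurable injections $J_k\to Z$ which preserve re-rooting classes and whose images partition $Z$. Use them to send one $\mathbb K_0^k$-coordinate to each vertex of $C$.

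We have now recoded $O$, invertibly and equivariantly, as a countably infinite family of independent i.i.d.\ $\mathbb K_0$-valued fields on $C$, together with independent $\mathbb E_k$-valued labels on the leaders. Adding $\xi$ adds one or countably many fields to this family. Renumbering the family and undoing the recoding gives an equivariant bijection $(\xi,O)\mapsto O'$, where $O'$ has the same law as $O$ given $C$.

Let $\pi$ fix the outlets outside the blocks and permute each block so that $A\circ\pi$ has the family of permutations $O'$. Then (1) holds. On a $k$-block, $\pi$ and $\pi^{-1}$ move points by at most $2R_k$. So (2) follows from (\ref{param}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(2)]
We may assume that the base entropies are $0<h_1<h_2\leq\infty$. Choose $\theta$ with $H(\theta,1-\theta)\leq h_1$. Choose a finite probability space $\mathbb M$ of entropy $h_1-H(\theta,1-\theta)$, and $\mathbb K$ as above of entropy $h_2-h_1$. By Stepin's theorem, we may take the two bases to be $\{0,1\}\times\mathbb M$ and $\{0,1\}\times\mathbb K\times\mathbb M$. The shift is $(xg)(h)=x(gh)$.

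Let $x=(\zeta,\xi,\upsilon)$ be a point of the second shift. Apply Lemma \ref{shuffle} in every cluster, and replace each closed edge $(g,gb)$ by the $b$-edge $(g,\pi(g)b)$. Each vertex still has one incoming and one outgoing edge of each label. The clusters are unchanged, and so is the tree obtained by contracting them. Hence the new graph is a tree. Let $\iota_x$ be the label-preserving isomorphism from the Cayley tree onto it which fixes $1$, and put
$$\Phi(x)=(\zeta\circ\iota_x,\ \upsilon\circ\iota_x).$$
Then $\Phi(x\,\iota_x(h))=\Phi(x)h$, so $\Phi$ maps orbits onto orbits.

From $\Phi(x)$ we can read the new star $(C,A\circ\pi)$ of every cluster. Inverting $\Psi$ gives $A$ and $\xi$. It also gives $\pi$, since the values of $A$ are distinct. So we can undo the rewiring, and $\Phi$ is injective almost everywhere.

\medskip
\noindent{\bf Claim 2.} {\it The field $\zeta\circ\iota_x$ has the same law as $\zeta$.}

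\medskip
Explore the tree of clusters outwards from the cluster of $1$, revealing one star at a time. In the original graph, the first star has law $\hat\lambda$. Suppose that a new cluster $C'$ is reached from $C$ through a closed edge, and root $C'$ at its end of that edge. Disjoint half-trees carry independent labels. So, given the past, the star of $C'$ has the following law.

\smallskip
\noindent{\bf Case 1.} The edge points from $C$ to $C'$. Then the rooted cluster $C'$ is already known, and the law is $\hat\lambda$ conditioned on that cluster.

\noindent{\bf Case 2.} The edge points from $C'$ to a vertex $w\in C$. Then the law is $\hat\lambda$ conditioned on the root being an outlet whose child is $C$ rooted at $w$.

\smallskip
These rules determine the law of $\zeta$. The same rules hold for full stars, with $\tilde\lambda$ in place of $\hat\lambda$. Now explore the rewired graph, revealing the old full star of each cluster reached. We check that the new stars obey the rules for $\hat\lambda$.

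The first new star has law $\Psi_*\tilde\lambda=\hat\lambda$. In Case 1, the new edge enters $C'$ at the same vertex as the old one. The new star is the image of the old full star under $\Psi$. It has the required conditional law because $\Psi$ preserves the cluster.

In Case 2, the new edge into $w$ leaves $C'$ at $\pi^{-1}(1)$, where $1$ is the old root. So the new star is obtained by re-rooting at $\pi^{-1}(1)$ and applying $\Psi$. This re-rooting is a bijection of the set of full stars whose root is an outlet, and so it preserves $\tilde\lambda$ there. The composition therefore carries $\tilde\lambda$ to $\hat\lambda$ on that event. It does not change the child of the root, so it also respects the conditional laws given that child. This proves Claim 2.

\medskip
The field $\upsilon$ is i.i.d.\ and independent of $(\zeta,\xi)$, which determines $\iota_x$. So $\Phi$ carries one Bernoulli measure to the other, and is an orbit equivalence. Its two cocycles fix every basis element other than $b$, and they fix $b$ unless $1$ is an outlet. In that case their values at $b$ have lengths at most $1+|\pi(1)|$ and $1+|\pi^{-1}(1)|$. By Lemma \ref{shuffle}(2), $\Phi$ is $\varphi$-integrable.
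\end{proof}

\section{Rokhlin entropy under bounded orbit equivalence}\label{six}

\begin{proof}[Proof of Theorem \ref{main3}]
Fix distinct $a,b\in\mathcal T$. Let $G_0<G$ be the subgroup of index two which consists of the words with even exponent sum in $a$. Choose one of its two cosets uniformly, put independent fair bits on it, and put the symbol $*$ on the other coset. The shift $T$ on the resulting space $X\subset\{0,1,*\}^G$ is free and ergodic. Let $X_0=\{x:x(1)\neq*\}$ and $X_1=X_0a$. The action of $G_0$ on $X_0$ is a Bernoulli shift with $f$-invariant $\log2$.

If $\alpha$ generates for $T$, then $x\mapsto(\alpha(x),\alpha(xa))$ generates for this Bernoulli shift. Hence
$$\log2\leq H_{X_0}(\alpha)+H_{X_1}(\alpha)\leq2H(\alpha),$$
where the subscripts refer to the conditional measures. So the Rokhlin entropy of $T$ is at least $\frac12\log2$.

Let $J$ be the involution which exchanges $x$ and $xa$ whenever $x(1)=1$, and fixes all other points. Define an action $S$ by $S_b(x)=J(x)b$, with the other basis elements acting as in $T$. This moves the tails of some $b$-edges by one step along their $a$-lines. So $S$ is free and has the same orbits as $T$. Both cocycles have length at most $2$ on the basis.

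Let $B\subset X_0$ have positive measure, and let $\mathcal F$ be the $S$-invariant $\sigma$-algebra which it generates. Since $a^2$ is ergodic on $X_0$, we have $X_0=\bigcup_kBa^{2k}\in\mathcal F$. Since $T_b$ preserves $X_0$,
$$\{x:x(1)=1\}=X_0\cap S_b^{-1}X_1\in\mathcal F.$$
So $x\mapsto x(1)$ is $\mathcal F$-measurable. The map $J$ equals $a$, $a^{-1}$ or the identity on three sets in $\mathcal F$. Thus $\mathcal F$ is invariant under $J$, hence under $T$, and it contains all measurable sets. The partition $\{B,X\setminus B\}$ therefore generates for $S$. Its entropy is arbitrarily small, so $S$ has zero Rokhlin entropy.
\end{proof}

\end{document}
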